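\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Oh}{\mathcal{O}}

\title{Locating Crowns by Depth-First Search:\\ Simple Kernels for Vulnerability Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vertex integrity (VI) and component order connectivity (COC), and their weighted versions wVI and wCOC, measure how cheaply a network can be broken into small pieces. Casel, Friedrich, Niklanovits, Simonov and Zeif obtained vertex kernels of size $3p^2$ for VI, $3(p^2+p^{1.5}p_\ell)$ for wVI, and $3\mu(k+\sqrt{\mu}W)$ for wCOC, where $p_\ell\le p$ and $\mu=\max(k,W)$. Their proofs rest on the balanced crown decomposition theorem.

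We give one short proof of all three results. It needs only a truncated depth-first search from each vertex, followed by a minimum cut. The kernels also become smaller and faster to compute: $\frac94p^2$ vertices in time $\Oh(|V|^{1.5}|E|)$ for VI and wVI, and $7kW$ vertices in time $\Oh(|V||E|)$ for wCOC. If the searches are replaced by a linear program, the sizes drop to $p^2$ and $2kW$, still in polynomial time.
\end{abstract}

\noindent\textbf{Keywords:} Kernelization, Vertex Integrity, Component Order Connectivity, Crown Decomposition, Depth-First Search

\section{Introduction}

A network is vulnerable if the loss of a few vertices leaves only small connected pieces. Two classical measures make this precise. An instance $(G,p)$ of \emph{vertex integrity} (VI) asks for a vertex set $S$ such that $|S|$ and the size of the largest component of $G-S$ add up to at most $p$. An instance $(G,k,W)$ of \emph{component order connectivity} (COC) has two separate budgets: $|S|\le k$, and no component of $G-S$ may have more than $W$ vertices. In the weighted problems wVI and wCOC, both $S$ and the components are measured by their total vertex weight.

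We are interested in kernels for these problems. The usual tool is a crown: a family of small components that hang on a set of vertices, the head, and are so plentiful that deleting the whole head is optimal. Proving that a large yes-instance contains a crown is easy. So is extracting a crown once a suitable set of candidates for the head is known. The difficulty lies in finding the candidates, and we show that a greedy marking procedure is enough for this.

\paragraph*{Related Work}
Vertex integrity goes back to Barefoot et al.~\cite{BES}. Drange et al.~\cite{DDH} gave kernels with $p^3$ vertices for wVI and $kW(k+W)+k$ vertices for wCOC. For unweighted COC, Kumar and Lokshtanov~\cite{KL} reached $2kW$ vertices by linear programming, in time exponential in $W$. In polynomial time, Xiao~\cite{Xiao} reached $9kW$, and Casel et al.~\cite{BCD} reached $3kW$ by means of their balanced crown decomposition. Both algorithms alternate between restructuring a packing of connected subgraphs and computing weighted expansions. Recent work treats structural parameterizations of COC~\cite{GS} and an exact variant~\cite{LX}.

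The closest work is that of Casel, Friedrich, Niklanovits, Simonov and Zeif~\cite{CFNSZ}. They give vertex kernels of size $3p^2$ for VI and $3(p^2+p^{1.5}p_\ell)$ for wVI, both in time $\Oh(\log(p)|V|^4|E|)$. Here $p_\ell$ is the least possible weight of the heaviest component left by a solution. For wCOC they obtain size $3\mu(k+\sqrt\mu W)$ in time $\Oh(r^2k|V||E|)$, where $\mu=\max(k,W)$ and $r$ is the maximum number of disjoint connected sets of weight more than $W$. Their algorithm for VI runs a binary search over balanced crown decompositions and then computes an expansion inside one of them. The weighted cases use two expansions with different demands. They also compute a $2kW$ vertex kernel for COC in time exponential in $r$. They achieve polynomial time for $W=1$ and for claw-free graphs, and leave the general case open.

\paragraph*{Our Contribution}
In Section~\ref{sec:main} we prove the three kernels for VI, wVI and wCOC from~\cite{CFNSZ}, with better sizes and running times. We use no balanced crown decomposition, no expansion lemma and no rounding of fractional assignments, and weights need no separate treatment. The only external ingredient is a minimum cut algorithm.

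The new step is Lemma~\ref{lem:mark}, which finds the candidates in one pass over the vertices. The surrounding steps adapt known ideas, and we prove them in full. Lemma~\ref{lem:crown} is a version of the crown rule~\cite{CFJ} in the weighted form of~\cite{KL,Xiao,CFNSZ}. We select the crown by maximizing a surplus, as is done for critical independent sets~\cite{BT}, using the classical cut construction for selection problems~\cite{Rhys}. The plan of certifying a lower bound on the component size for VI, and recording it by an added clique, is taken from~\cite{CFNSZ}.

Section~\ref{sec:lp} is not needed for these results. It finds the candidates by a linear program instead, which yields the $2kW$ kernel in polynomial time on all graphs, even with weights.

\section{Preliminaries}

\paragraph*{Graph Terminology}
A graph $G=(V,E,w)$ has positive integer vertex weights, all equal to $1$ in the unweighted problems. We write $w(U)$ for the total weight of $U\subseteq V$, so $|U|\le w(U)$, and we put $w(G)=w(V)$. The set $N(U)$ consists of the vertices outside $U$ that have a neighbor in $U$. Components are identified with their vertex sets. By $G+K_\lambda$ we mean the disjoint union of $G$ and a clique on $\lambda$ vertices of weight $1$.

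A \emph{$c$-separator} is a set $S\subseteq V$ such that every component of $G-S$ weighs at most $c$. Let $\tau_c(G)$ be the minimum weight of a $c$-separator. Thus $(G,k,W)$ is a yes-instance if and only if $\tau_W(G)\le k$. For nonempty $G$,
\begin{equation}\label{eq:vi}
(G,p)\text{ is a yes-instance}\iff \tau_c(G)+c\le p\ \text{ for some } c\in\{1,\dots,p\}.
\end{equation}
The value $c=0$ can be omitted because deleting all vertices but one is as good as deleting all of them.

\paragraph*{Parameterized Terminology}
A \emph{vertex kernel of size $g$} is a polynomial-time algorithm that returns an equivalent instance with at most $g$ vertices, where $g$ is a function of the input parameters. Our kernels never increase a parameter. The input parameters are positive integers, and an output with a negative budget stands for a trivial no-instance. In running times we assume $E\ne\varnothing$ and count arithmetic operations at unit cost. A minimum $s$-$t$ cut in a network with $n$ nodes and $m$ arcs can be found in time $\Oh(nm)$~\cite{Orlin}.

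\paragraph*{Crown Decompositions}
Fix integers $1\le\lambda\le q$, and call a vertex set \emph{light} if it weighs at most $\lambda$. Our crowns consist of light components, and removing them will be safe for every component bound between $\lambda$ and $q$.

\begin{definition}[Crown and surplus]
For $H\subseteq X\subseteq V$, the \emph{crown} $C_X(H)$ of the \emph{head} $H$ is the union of all light components $Q$ of $G-X$ with $N(Q)\subseteq H$. The \emph{surplus} of $H$ is
\[
\sigma_X(H)=w\bigl(H\cup C_X(H)\bigr)-(q+\lambda)\,w(H).
\]
For a crown $C=C_X(H)$ and $Z\subseteq H$, let $C^Z$ be the union of the components of $G[C]$ that have a neighbor in $Z$.
\end{definition}

\begin{lemma}\label{lem:crown}
Given any $X\subseteq V$, a set $H\subseteq X$ maximizing $\sigma_X$ can be found in time $\Oh(|V||E|)$. For such a set, the graph $G'=G-(H\cup C_X(H))$ satisfies $w(G')\le w(G)-\sigma_X(H)$ and
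\begin{equation}\label{eq:safe}
\tau_c(G)=\tau_c(G')+w(H)\qquad\text{for all } c \text{ with }\lambda\le c\le q.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $w(G')$ is immediate from the definition of the surplus. Let $C=C_X(H)$. Adding $H$ to a $c$-separator of $G'$ gives a $c$-separator of $G$, because $N(C)\subseteq H$ and the components of $G[C]$ are light. This proves ``$\le$'' in~\eqref{eq:safe}.

Conversely, let $S$ be a $c$-separator of $G$ and let $Z=H\setminus S$. A vertex of $Z$, together with the adjacent components of $G[C]$ that avoid $S$, is connected in $G-S$ and so weighs at most $q$. The components of $G[C]$ that meet $S$ weigh at most $\lambda|S\cap C|$ in total. Hence
\[
(q+\lambda)\,w(Z)\le w(Z)+w(C^Z)\le q|Z|+\lambda|S\cap C|,
\]
where the first inequality restates $\sigma_X(H\setminus Z)\le\sigma_X(H)$. It follows that $w(Z)\le w(S\cap C)$, that is, $w(H)\le w(S\cap(H\cup C))$. As $S\setminus(H\cup C)$ is a $c$-separator of $G'$, this proves ``$\ge$''.

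To find $H$, build a network with a source $s$, a sink $t$, the vertices of $X$, and a node for each light component $Q$ of $G-X$. Add arcs $s\to Q$ of capacity $w(Q)$, arcs $Q\to v$ of infinite capacity for $v\in N(Q)$, and arcs $v\to t$ of capacity $(q+\lambda-1)w(v)$ for $v\in X$. Among the cuts whose source side meets $X$ in a given set $H$, the cheapest has exactly the components inside $C_X(H)$ on the source side. Its capacity is $\sum_Q w(Q)-\sigma_X(H)$, so a minimum cut maximizes the surplus. Nodes that stem from isolated vertices of $G$ can be placed independently, and the rest of the network has $\Oh(|V|)$ nodes and $\Oh(|E|)$ arcs.
\end{proof}

\section{Simple Kernels for VI, wVI and wCOC}\label{sec:main}

This section proves the following two theorems.

\begin{theorem}\label{thm:vi}
Both VI and wVI have a vertex kernel of size $\frac94p^2$ that can be computed in time $\Oh(|V|^{1.5}|E|)$.
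\end{theorem}

\begin{theorem}\label{thm:coc}
The problem wCOC has a vertex kernel of size $7kW$ that can be computed in time $\Oh(|V||E|)$.
\end{theorem}

Since $\frac94p^2<3p^2$, Theorem~\ref{thm:vi} implies Theorems~1 and~2 of~\cite{CFNSZ}, including their running times. Theorem~\ref{thm:coc} implies Theorem~3 of~\cite{CFNSZ}: for $\mu\ge2$ we have $3\mu(k+\sqrt\mu W)\ge3(1+\sqrt2)kW>7kW$, and instances with $k=W=1$ can be decided directly in linear time.

\subsection{Locating the Head}

We need a set $X$ that contains a head of large surplus. The following procedure constructs one.

\paragraph*{Find head candidates (\textsc{AlgMark})}
Start with $X=\varnothing$ and all vertices unmarked. Process every vertex $v\in V$ once, in any order and \emph{whether or not it is marked}:
\begin{enumerate}
\item Run a depth-first search from $v$ that moves only to unmarked vertices. Abort it as soon as the set $T_v$ of visited vertices, which includes $v$, weighs more than $\lambda$.
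\item If the search was aborted, add $v$ to $X$ and mark all vertices of $T_v$. Otherwise change nothing.
\end{enumerate}

This takes time $\Oh(|V||E|)$. The choice of depth-first search matters. For an unknown separator $S$, a breadth-first search could mark one vertex in each of many components of $G-S$ and spoil them all. A depth-first search leaves unfinished work only along a single path, and this path must pass through $S$ whenever it changes component.

\begin{lemma}\label{lem:mark}
Let $X$ be computed by \textsc{AlgMark}, and let $S$ be any $\lambda$-separator of $G$. Then the vertices outside $(S\cap X)\cup C_X(S\cap X)$ weigh at most $5\lambda|S|$ in total.
\end{lemma}

\begin{proof}
In this proof, ``component'' means component of $G-S$ unless stated otherwise. Call a component \emph{touched} if it contains a marked vertex at the end of the procedure.

\emph{Untouched components.} An untouched component $Q$ avoids $X$, since all of $X$ is marked. If $N(Q)\subseteq S\cap X$, then $Q$ is also a light component of $G-X$ and lies in $C_X(S\cap X)$. Otherwise $Q$ has a neighbor $s\in S\setminus X$. The search from any $s\in S\setminus X$ was not aborted, so $T_s$ is light and contains $s$ and all untouched components adjacent to $s$. Thus $S\setminus X$ and the untouched components outside $C_X(S\cap X)$ together weigh at most $\lambda|S\setminus X|$.

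\emph{Touched components.} For $v\in X$ let $t_v=|S\cap(T_v\setminus\{v\})|$. The sets $T_v\setminus\{v\}$ with $v\in X$ are pairwise disjoint, because each was unmarked before its search and marked afterwards. Moreover, each such $T_v$ is connected and not light, so it meets $S$. This means that $v\in S$ or $t_v\ge1$. Therefore
\begin{equation}\label{eq:count}
\sum_{v\in X}t_v\le|S|\qquad\text{and}\qquad |X|\le|S\cap X|+|S|.
\end{equation}

Charge each touched component to the first $v\in X$ for which $T_v$ meets it. Fix $v\in X$, let $z$ be the last vertex visited by its search, and let $P$ be the path from $v$ to $z$ in the search tree. Deleting $S$ cuts $P$ into at most $t_v+1$ subpaths. So $P$ meets at most $t_v+1$ components, and these weigh at most $\lambda(t_v+1)$.

Now let $Q$ be a component that is charged to $v$ and avoids $P$. All of $Q$ was unmarked during the search from $v$. The search has backtracked from every vertex of $T_v\setminus P$, and so it has visited all unmarked neighbors of these vertices. As $Q$ is connected and meets $T_v$, it follows that $Q\subseteq T_v\setminus P$. Hence all such components lie in $T_v\setminus\{z\}$, which is light because the search was not aborted before $z$.

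The weight charged to $v$ is therefore at most $\lambda(t_v+2)$. By~\eqref{eq:count}, the touched components weigh at most $\lambda(3|S|+2|S\cap X|)$. Adding $\lambda|S\setminus X|$ gives at most $5\lambda|S|$.
\end{proof}

\begin{corollary}\label{cor:reduce}
Given $G$ and $1\le\lambda\le q$, one can compute in time $\Oh(|V||E|)$ a set $H\subseteq V$ and an induced subgraph $G'$ that satisfy~\eqref{eq:safe} and
\[
w(G')\le(q+6\lambda)\,\tau_\lambda(G).
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:crown} to the set $X$ from \textsc{AlgMark}. For a $\lambda$-separator $S$ of minimum weight, the maximality of $\sigma_X(H)$ and Lemma~\ref{lem:mark} give
\[
w(G')\le w(G)-\sigma_X(S\cap X)\le5\lambda|S|+(q+\lambda)\,w(S\cap X)\le(q+6\lambda)\,w(S).\qedhere
\]
\end{proof}

\subsection{Vertex Integrity and Component Order Connectivity}

For vertex integrity the right component bound is unknown, so we try all values in increasing order. We assume that no vertex weighs more than $p$, as otherwise the answer is no.

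\paragraph*{Compute the kernel (\textsc{AlgIntegrity})}
\begin{enumerate}
\item If $|V|\le p^2$, return $(G,p)$.
\item For $\lambda=1,\dots,p$, apply Corollary~\ref{cor:reduce} with $q=p$ to the input graph $G$, obtaining $H$ and $G'$. If $w(G')\le(p+6\lambda)(p-\lambda)$, stop and return $(G'+K_\lambda,\;p-w(H))$.
\item If no $\lambda$ passes this test, return a trivial no-instance.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:vi}]
Call $c\in\{1,\dots,p\}$ \emph{feasible} if $\tau_c(G)\le p-c$. By Corollary~\ref{cor:reduce}, every feasible value passes the test in step~2. So step~3 is correct by~\eqref{eq:vi}.

Suppose that step~2 stops at $\lambda$. Then no $c<\lambda$ is feasible. By~\eqref{eq:vi} and~\eqref{eq:safe}, the input is a yes-instance if and only if
\begin{equation}\label{eq:reduced}
\tau_c(G')+c\le p-w(H)\quad\text{for some }c\in\{\lambda,\dots,p\}.
\end{equation}
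For $c\ge\lambda$ we have $\tau_c(G'+K_\lambda)=\tau_c(G')$. A value $c<\lambda$ is never better than $\lambda$ for the output, because
\[
\tau_c(G'+K_\lambda)+c=\tau_c(G')+(\lambda-c)+c\ge\tau_\lambda(G')+\lambda.
\]
So the output, too, is a yes-instance if and only if~\eqref{eq:reduced} holds. Its total weight, and hence its number of vertices, is at most
\[
(p+6\lambda)(p-\lambda)+\lambda\le p^2+5\lambda(p-\lambda)\le\tfrac94p^2.
\]
An unweighted input yields an unweighted output. Finally, step~2 is reached only if $p<|V|^{1/2}$, and it has at most $p$ rounds, each taking time $\Oh(|V||E|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coc}]
Apply Corollary~\ref{cor:reduce} with $\lambda=q=W$. If $w(G')>7kW$, then $\tau_W(G)>k$ and we return a trivial no-instance. Otherwise we return $(G',k-w(H),W)$, which is equivalent to the input by~\eqref{eq:safe}.
\end{proof}

\section{Smaller Kernels by Linear Programming}\label{sec:lp}

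Lemma~\ref{lem:crown} accepts any set $X$. With more time for choosing $X$, the loss of $5\lambda|S|$ can be avoided.

\begin{theorem}\label{thm:lp}
In polynomial time one can compute a vertex kernel of size $2kW$ for COC and wCOC, and one of size $p^2$ for VI and wVI.
\end{theorem}

This removes the exponential factors from the $2kW$ kernels of~\cite{KL,CFNSZ}, although the algorithm of~\cite{CFNSZ} is combinatorial and may be faster when $r$ is very small. We follow the strategy of Kumar and Lokshtanov~\cite{KL}, who show that an optimal fractional solution reveals a crown. In place of their exponentially large program we use Lee's spreading-metric relaxation~\cite{Lee}, which builds on~\cite{ENRS}. We add weights to it and scale its right-hand side by $1-x_v$.

For $x\in[0,1]^V$ write $x(U)=\sum_{u\in U}x_u$. Let $d_x(v,u)$ be the minimum of $x(P)$ over all paths $P$ from $v$ to $u$, both ends included, or $\infty$ if there is no such path. The program minimizes $\sum_v w(v)x_v$ over $x\in[0,1]^V$ subject to
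\begin{equation}\label{eq:lp}
\sum_{u\in V}w(u)\max\{0,\,1-d_x(v,u)\}\le\lambda(1-x_v)\qquad\text{for all }v\in V.
\end{equation}
The all-ones vector is feasible. To obtain a linear program of polynomial size, replace each maximum by a variable $z_{vu}\ge0$, and require $z_{vv}\ge1-x_v$ and $z_{vu'}\ge z_{vu}-x_{u'}$ for all adjacent $u,u'$. The maxima in~\eqref{eq:lp} form the pointwise least solution of these inequalities. Hence an optimal $x$ can be found in polynomial time.

\begin{lemma}\label{lem:lp}
Let $x$ be optimal and let $X=\{v\in V: x_v=1\}$. Then some $H\subseteq X$ satisfies $\sigma_X(H)\ge w(G)-(q+\lambda)\tau_\lambda(G)$.
\end{lemma}

\begin{proof}
Among all sets $H\subseteq V$ that maximize $\sigma_H(H)$, choose an inclusion-minimal one, and let $C=C_H(H)$. Every $\lambda$-separator $S$ has $\sigma_S(S)=w(G)-(q+\lambda)w(S)$, so $\sigma_H(H)\ge w(G)-(q+\lambda)\tau_\lambda(G)$. It suffices to show that $x$ equals $1$ on $H$ and $0$ on $C$, since then $H\subseteq X$ and $C\subseteq C_X(H)$.

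For nonempty $Z\subseteq H$, the crown $C_{H\setminus Z}(H\setminus Z)$ contains $C\setminus C^Z$. The choice of $H$ therefore gives
\begin{equation}\label{eq:strict}
w(Z)+w(C^Z)>(q+\lambda)\,w(Z)\ge2\lambda\,w(Z).
\end{equation}

Changing $x$ to $1$ on $H$ and to $0$ on $C$ preserves~\eqref{eq:lp}. Indeed, for $v\in H$ both sides become zero. For $v\in C$ only the light component of $G[C]$ containing $v$ contributes. For any other $v$, a path from $v$ either avoids $H\cup C$ and keeps its length, or meets $H$ and now has length at least $1$. Put $y_h=1-x_h$ for $h\in H$, and $Y=\sum_{h\in H}w(h)y_h$. The optimality of $x$ yields $x(C)\le\sum_{u\in C}w(u)x_u\le Y$.

Let $Q$ range over the components of $G[C]$. For $h\in N(Q)$ and $u\in Q$ we have $d_x(h,u)\le x_h+x(Q)$. So the constraint of $h\in H$ implies
\[
w(h)y_h+\sum_{Q:\,h\in N(Q)}w(Q)\max\{0,\,y_h-x(Q)\}\le\lambda y_h.
\]
Let $y_Q=\max_{h\in N(Q)}y_h$, with $y_Q=0$ if $N(Q)=\varnothing$. Summing over $h\in H$ gives $Y+\sum_Qw(Q)(y_Q-x(Q))\le\lambda Y$. As each $Q$ is light,
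\[
Y+\sum_Qw(Q)y_Q\le\lambda Y+\lambda x(C)\le2\lambda Y.
\]
In terms of the sets $Z_t=\{h\in H:y_h>t\}$, this reads
\[
\int_0^1\bigl(w(Z_t)+w(C^{Z_t})\bigr)\,dt\le\int_0^12\lambda\,w(Z_t)\,dt.
\]
By~\eqref{eq:strict}, this is possible only if all $y_h$ are zero. Then $x$ equals $1$ on $H$, and $x(C)\le Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Lemmas~\ref{lem:crown} and~\ref{lem:lp} give Corollary~\ref{cor:reduce} in polynomial time, with $q+\lambda$ in place of $q+6\lambda$. In the proof of Theorem~\ref{thm:coc}, the bound $7kW$ then becomes $2kW$. In \textsc{AlgIntegrity} the test becomes $w(G')\le(p+\lambda)(p-\lambda)$, so the output of step~2 weighs at most $p^2-\lambda^2+\lambda\le p^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BES} C.~A. Barefoot, R.~Entringer, H.~Swart: Vulnerability in graphs -- a comparative survey. J. Combin. Math. Combin. Comput. 1, 13--22 (1987).

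\bibitem{DDH} P.~G. Drange, M.~S. Dregi, P.~van 't Hof: On the computational complexity of vertex integrity and component order connectivity. Algorithmica 76(4), 1181--1202 (2016).

\bibitem{KL} M.~Kumar, D.~Lokshtanov: A $2\ell k$ kernel for $\ell$-component order connectivity. IPEC 2016, LIPIcs 63, article 20. arXiv:1610.04711.

\bibitem{Xiao} M.~Xiao: Linear kernels for separating a graph into components of bounded size. J. Comput. Syst. Sci. 88, 260--270 (2017).

\bibitem{BCD} K.~Casel, T.~Friedrich, D.~Issac, A.~Niklanovits, Z.~Zeif: Balanced crown decomposition for connectivity constraints. ESA 2021, LIPIcs 204, article 26. arXiv:2011.04528.

\bibitem{GS} J.~Greilhuber, R.~Sharma: A dividing line for structural kernelization of component order connectivity via distance to bounded pathwidth. arXiv:2603.22240 (2026).

\bibitem{LX} Y.~Liu, M.~Xiao: Linear kernels for $l$-exact component order connectivity. arXiv:2605.19853 (2026).

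\bibitem{CFNSZ} K.~Casel, T.~Friedrich, A.~Niklanovits, K.~Simonov, Z.~Zeif: Combining crown structures for vulnerability measures. arXiv:2405.02378. Conference version: IPEC 2024, LIPIcs 321, article 1. Theorem numbers refer to the arXiv version.

\bibitem{CFJ} B.~Chor, M.~Fellows, D.~Juedes: Linear kernels in linear time, or how to save $k$ colors in $O(n^2)$ steps. WG 2004, LNCS 3353, 257--269.

\bibitem{BT} S.~Butenko, S.~Trukhanov: Using critical sets to solve the maximum independent set problem. Oper. Res. Lett. 35(4), 519--524 (2007).

\bibitem{Rhys} J.~M.~W. Rhys: A selection problem of shared fixed costs and network flows. Management Science 17(3), 200--207 (1970).

\bibitem{Orlin} J.~B. Orlin: Max flows in $O(nm)$ time, or better. STOC 2013, 765--774.

\bibitem{Lee} E.~Lee: Partitioning a graph into small pieces with applications to path transversal. Math. Program. 177, 1--19 (2019).

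\bibitem{ENRS} G.~Even, J.~Naor, S.~Rao, B.~Schieber: Fast approximate graph partitioning algorithms. SIAM J. Comput. 28(6), 2187--2214 (1999).

\end{thebibliography}
\end{document}
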